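\documentclass[aps,prl,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\rl}{\rho_{\mathrm{L}}}
\newcommand{\rb}{\bar\rho}
\newcommand{\nl}{\nu_{\mathrm{L}}}
\newcommand{\nb}{\bar\nu}
\newcommand{\sgb}{\bar\sigma}
\newcommand{\moy}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title{Semi-infinite exclusion process in a field: exact current fluctuations and target survival}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The statistics of the current exchanged between a reservoir and a semi-infinite exclusion process are known exactly when the particles hop symmetrically. We solve this problem in the presence of a driving field $E$, for arbitrary reservoir and initial densities, in the weakly asymmetric regime described by macroscopic fluctuation theory. We derive a closed equation for the current-density correlations and deduce the cumulant generating function of the current. The known polylogarithmic formula is the case $E=0$. We show that our solution is the unique optimal one for every value of the counting parameter when $E^2<8$, and on an explicit half-line of values at any stronger field. This determines all the cumulants, as well as the survival probability of a fixed target, at any density and any field. It also gives the full statistics of the number of particles driven away from a localized source.
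\end{abstract}

\maketitle

\emph{Introduction.---} The integrated current is the standard probe of fluctuations in diffusive lattice gases. For the symmetric exclusion process (SEP), its cumulant generating function (CGF) has long been known between two reservoirs~\cite{BD04} and on the infinite line~\cite{DG09}. The half-line connected to one reservoir is a more recent addition. It describes the transient regime of open systems and, when the reservoir is empty, the survival of a target.

After the first three cumulants had been computed in this geometry~\cite{SS23}, Grabsch, Moriya, Mallick, Sasamoto and B\'enichou~\cite{GMMSB} inferred from perturbation theory a closed equation for the correlations, and from it the whole CGF. Their formula has since been derived within macroscopic fluctuation theory (MFT) by symmetry and variational arguments~\cite{Sharma,Saha26}. Meerson and Smith obtained the survival exponent above half filling~\cite{MS26}. McCulloch derived the closed equation by inverse scattering and extended it to quenched half-filled initial states~\cite{McC26}.

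All these results concern unbiased particles. A field breaks the rotational symmetry which, in the SEP, reduces the two densities and the counting parameter to a single variable. For the weakly asymmetric process on the \emph{infinite} line, the first cumulants were computed in Ref.~\cite{BBG}. Krajenbrink and Le Doussal then obtained the CGF from a microscopic Fredholm determinant, and exhibited a Lax pair~\cite{KLD25}. On the half-line, there are exact microscopic formulas for an initially empty system~\cite{BC24,He23}, and short-time large deviations for some cases of the Kardar--Parisi--Zhang equation~\cite{KLD18}. To our knowledge, the CGF of the weakly asymmetric process on the half-line has not been determined.

Here we obtain it for arbitrary field, reservoir density and initial density, together with the correlation profiles. Like Refs.~\cite{GMMSB,Sharma,MS26,McC26}, we work within MFT~\cite{MFT}. We solve its variational problem exactly, and do not prove the underlying large deviation principle from the microscopic dynamics.

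\emph{Model.---} Particles occupy the sites $r\geq0$, with occupation numbers $\eta_r\in\{0,1\}$. They jump to empty neighboring sites with rate $1+\varepsilon/2$ to the right and $1-\varepsilon/2$ to the left. A reservoir fills site $0$ with rate $\alpha$ and empties it with rate $\beta$, which imposes the density $\rl=\alpha/(\alpha+\beta)$. At time $0$ the sites are occupied independently with probability $\rb$. Let $Q_T$ be the net number of particles injected up to time $T$. We take $T\to\infty$ at fixed
\begin{equation}
E=\varepsilon\sqrt T .
\end{equation}
For a given small bias, varying $E$ thus covers the crossover from diffusive to driven transport. The scaled CGF $\psi$ and the correlation profile $\Phi$ are defined by
\begin{equation}
\ln\moy{e^{\lambda Q_T}}\simeq\sqrt T\,\psi(\lambda),\qquad
\frac{\moy{\eta_r(T)\,e^{\lambda Q_T}}}{\moy{e^{\lambda Q_T}}}\simeq\Phi\!\left(\frac{r}{\sqrt T}\right).
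\end{equation}
Exchanging particles and holes maps $(\lambda,E,\rl,\rb)$ to $(-\lambda,-E,1-\rl,1-\rb)$. We therefore take $E>0$ unless stated otherwise. Densities equal to $0$, $\frac12$ or $1$ are treated as limits.

\emph{Results.---} We use the notation
\begin{gather}
\nl=E(\rl-\tfrac12),\qquad \nb=E(\rb-\tfrac12),\qquad K=k^2-\frac{E^2}{4},\qquad
\lambda_0=\ln\frac{\rb(1-\rl)}{\rl(1-\rb)},\\
\omega=\rl(1-\rb)(e^\lambda-1)+\rb(1-\rl)(e^{-\lambda}-1).
\end{gather}
The CGF is given in terms of an auxiliary parameter $\gamma$ by
\begin{align}
\lambda&=\int\dd\mu(\xi)\,\ln[1+\gamma R(\xi)]+\sum_j b(k_j)-\sum_j b(k_j^0),\label{eq:lambda}\\
\psi'(\lambda)&=\frac1E\ln\frac{\gamma}{4\omega(1+\omega)},\qquad\psi(0)=0.\label{eq:psiprime}
\end{align}
Here $\xi$ runs over the real line, and
\begin{equation}
\dd\mu(\xi)=\frac{E}{4\pi}\frac{\dd\xi}{\xi^2+E^2/4},\qquad
R(\xi)=\frac{\xi^2(\xi^2+E^2/4)\,e^{-\xi^2-E^2/4}}{(\xi^2+\nl^2)(\xi^2+\nb^2)},\qquad
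b(k)=\ln\left|\frac{k-E/2}{k+E/2}\right| .
\end{equation}
The $k_j^0$ are those of the two numbers $-\nl$ and $\nb$ which are positive. The $k_j$ equal the $k_j^0$ at $\lambda=0$. They have positive real parts and solve
\begin{equation}\label{eq:G}
\gamma=G(k)\equiv-\frac{(k^2-\nl^2)(k^2-\nb^2)}{k^2K}\,e^{-K}.
\end{equation}
There are two cases.
\begin{itemize}
\item[(i)] If $\rl$ and $\rb$ lie on the same side of $\frac12$, there is exactly one $k_j$. It lies in $(0,E/2)$ and can serve as the parameter, through $\gamma=G(k_1)$.
\item[(ii)] If they lie on opposite sides, there is no $k_j$ for $\lambda\geq\lambda_c$. Here $\lambda_c$ is the value of \eqref{eq:lambda}, with the first sum empty, at $\gamma_c=-1/\max R$. For $\lambda<\lambda_c$ there are exactly two. They leave the imaginary axis at $\lambda_c$ as a conjugate pair and are then followed by continuity.
\end{itemize}
We establish these formulas for
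\begin{equation}\label{eq:range}
\text{all real }\lambda\ \text{ if } E^2<8,\qquad\text{and}\qquad \lambda\geq\min(0,\lambda_0)\ \text{ for any } E>0 .
\end{equation}
This range always contains $\lambda=0$, so it determines all the cumulants at every field. It is the whole real line, at every $E>0$, if $\rb=0$ or $\rl=1$.

Equation~\eqref{eq:psiprime} can be integrated in general, see Eq.~\eqref{S:psi} of the Supplemental Material (SM). For $\rl>\frac12>\rb$ and $\lambda\geq\lambda_c$ the result is
\begin{equation}\label{eq:psi}
E\,\psi(\lambda)=\lambda\ln|\gamma|+\int\dd\mu(\xi)\,\Li_2[-\gamma R(\xi)]-\int_0^\lambda\ln|4\omega(1+\omega)|\,\dd\lambda' .
\end{equation}
With $I_n=\int R^n\dd\mu$, the first two cumulants at these densities are
\begin{equation}\label{eq:cumul}
\psi'(0)=-\frac{\ln[4(\rl-\rb)I_1]}{E},\qquad
\psi''(0)=\frac1E\left[\frac{I_2}{2I_1^2}-\frac{\rl+\rb-2\rl\rb}{2(\rl-\rb)}-(\rl-\rb)\right].
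\end{equation}

Three limits connect with earlier work (see SM). For $E\to0$ we recover $\psi=-\Li_{3/2}[-4\omega(1+\omega)]/(2\sqrt\pi)$, the formula of Ref.~\cite{GMMSB}. For $\rl=\frac12$ we recover the microscopic result of Ref.~\cite{KLD25} for a symmetric step on the infinite line. For $E\to\infty$ and $\rl,\rb<\frac12$ we recover the CGF of the open asymmetric process in its low-density phase~\cite{BD06,dGE}.

\emph{A closed equation for the correlations.---} These results follow from an equation for the profile. Set $C=(1-e^{-\lambda})[1+\rl(e^\lambda-1)]$, and define
\begin{gather}
\Omega(x)=2C\,\big[E\Phi(1-\Phi)-\Phi'\big]\exp\left[E\int_0^x(\Phi-\tfrac12)\,\dd y\right],\label{eq:Omega}\\
A(k)=(k-\nb)\left[k+\nl+k\int_0^\infty\Omega(x)e^{-kx}\dd x\right].\label{eq:A}
\end{gather}
The function $A$ extends to an entire function of $k$. For every solution of the MFT equations, without restriction on $\lambda$ or $E$, we show that
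\begin{equation}\label{eq:closed}
A(k)A(-k)=(k^2-\nl^2)(k^2-\nb^2)+\gamma\,k^2K\,e^{K},\qquad \gamma=4\omega(1+\omega)\,e^{EQ},
\end{equation}
where $Q$ is the rescaled current carried by the solution. For the optimal solution $Q=\psi'(\lambda)$. The equation is completed by
\begin{equation}\label{eq:bc}
\Phi(0)=\frac{\rl e^\lambda}{1+\rl(e^\lambda-1)},\qquad A(E/2)=E^2\rl(1-\rb)\,e^{\lambda}.
\end{equation}
At $E=0$, Eq.~\eqref{eq:closed} is the two-sided Laplace transform of the equation of Ref.~\cite{GMMSB},
\begin{equation}
\Omega(x)+\int_0^\infty\Omega(z)\Omega(x+z)\,\dd z=4\omega(1+\omega)\frac{e^{-x^2/4}}{\sqrt{4\pi}} .
\end{equation}
The field changes it in two ways. The densities enter separately, through $\nl$ and $\nb$, and the amplitude $\gamma$ depends on the current itself.

The solution of \eqref{eq:closed} for $\mathrm{Re}\,k>0$ is
\begin{equation}\label{eq:sol}
A(k)=(k+|\nl|)(k+|\nb|)\prod_j\frac{k-k_j}{k+k_j}\,
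\exp\left[\int_{-\infty}^{\infty}\frac{\dd\xi}{2\pi}\,\frac{k\ln[1+\gamma R(\xi)]}{k^2+\xi^2}\right].
\end{equation}
It determines $\Omega$, and the profile then follows from a linear equation. Indeed the exponential factor $W(x)$ in \eqref{eq:Omega} satisfies
\begin{equation}
W''-\frac{E^2}{4}W=-\frac{E}{2C}\,\Omega,\qquad W(0)=1,\quad W'(0)=E[\Phi(0)-\tfrac12],\qquad
\Phi=\frac12+\frac{W'}{EW}.
\end{equation}

\emph{Uniqueness of the optimal fluctuation.---} In a field the MFT action is not convex, so a solution of the MFT equations need not be the optimal one. Dynamical phase transitions do occur on the infinite line~\cite{KLD25}. We show in the SM that the optimum is unique throughout the range \eqref{eq:range}. Hence no transition between competing trajectories takes place there. For $E^2\geq8$ and $\lambda<\min(0,\lambda_0)$, Eq.~\eqref{eq:closed} still holds and our solution can be continued, but we have not shown that it remains optimal.

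\emph{Survival probability of a fixed target.---} A target at the origin acts as a reservoir with $\rl=0$, and it survives if $Q_T=0$~\cite{MVK,GMMSB}. Its survival probability is $S(T)\simeq e^{-\sqrt T\,\Theta}$, with $\Theta=-\psi(+\infty)$. Let $\sgb=\rb(1-\rb)$. For a field pointing away from the target ($E>0$) we find
\begin{equation}\label{eq:surv}
\Theta(E)=-\frac1E\left\{\Li_2\!\left(\frac{-\rb}{1-\rb}\right)
+\int\dd\mu(\xi)\,\Li_2\!\left[\frac{4\sgb\,\xi^2e^{-\xi^2-E^2/4}}{\xi^2+\nb^2}\right]\right\}
-\mathbf 1_{\rb>1/2}\int_{\nb}^{k_\star}\frac{\ln z(k)}{K}\,\dd k .
\end{equation}
Here $z(k)=(1-\nb^2/k^2)e^{-K}/(4\sgb)$. The equation $z(k)=1$ has two roots on $k>\nb$, counted with multiplicity. One is $E/2$ and the other is $k_\star$. For a field pointing towards the target,
\begin{equation}\label{eq:survrev}
\Theta(-E)=\Theta(E)+E\rb .
\end{equation}
These two formulas hold at every density $0<\rb<1$ and every field. For $E\to0$ they give
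\begin{equation}\label{eq:surv0}
\Theta(0)=\frac{\Li_{3/2}(4\sgb)}{2\sqrt\pi}+\mathbf 1_{\rb>1/2}\;2\sqrt{-\ln4\sgb},
\end{equation}
in agreement with Ref.~\cite{GMMSB} below half filling and with Ref.~\cite{MS26} above. For $E\to\infty$, $\Theta(E)\simeq-\Li_2[-\rb/(1-\rb)]/E$. At fixed small bias $\varepsilon$, the stretched exponential decay therefore stops at times of order $\varepsilon^{-2}$, where $\ln S$ saturates at $\Li_2[-\rb/(1-\rb)]/\varepsilon$. With the opposite bias it crosses over to $\ln S\simeq-\varepsilon\rb T$.

\emph{Localized source in a field.---} A source feeding an empty half-line~\cite{Kra12} corresponds to $\rl=1$ and $\rb=0$. If the field points away from the source, our solution holds for all $\lambda$ and all $E$. One has $4\omega(1+\omega)=4e^\lambda(e^\lambda-1)$ and $R=\xi^2e^{-\xi^2-E^2/4}/(\xi^2+E^2/4)$. For $\lambda\geq\lambda_c$ the CGF is \eqref{eq:psi}. For $\lambda<\lambda_c$, the $k_j$ in \eqref{eq:lambda} are the two roots of $K+\gamma k^2e^K=0$ with $\mathrm{Re}\,k>0$ and $|\mathrm{Im}\,k^2|<\pi$.

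\emph{Main steps of the derivation.---} We extend to $E\neq0$ the change of variables of Mallick, Moriya and Sasamoto~\cite{MMS}, which maps the MFT equations of the SEP to the Ablowitz--Kaup--Newell--Segur (AKNS) system~\cite{AKNS}. In the new variables the reservoir becomes a Robin boundary condition with parameter $\nl$. This condition is integrable in the sense of Sklyanin~\cite{Skl,IS}: pairing the scattering solutions at $k$ and $-k$ removes the unknown boundary values. The same idea was used at $E=0$ in Ref.~\cite{McC26}.

In a field, one of the AKNS potentials vanishes neither at infinity nor at the initial time. The scattering problem nevertheless has an explicit solution at both ends of the time interval, and comparing the two gives \eqref{eq:closed}. The zeros $k_j$ play the role of the solitons of Refs.~\cite{KLD22,KLD25}. We count them by continuity from $\lambda=0$, which is legitimate where the optimum is unique.

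\emph{Conclusion.---} We have obtained the current statistics and the current-density correlations of the semi-infinite exclusion process in a field, at arbitrary densities, and have deduced the survival exponent of a target for all parameters. Two questions remain open: whether a dynamical phase transition occurs outside the range \eqref{eq:range}, and whether \eqref{eq:closed} can be obtained directly from the microscopic dynamics.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{secnumdepth}{2}
\begin{center}\textbf{\large Supplemental Material}\end{center}

\section{Macroscopic description}

\subsection{The MFT equations}

We rescale space by $\sqrt T$ and time by $T$. Subscripts $x$ and $t$ denote derivatives, and $\iint$ is the integral over $x>0$, $0<t<1$. We write
\begin{equation}
\sigma=\rho(1-\rho),\qquad s=2\rho-1,\qquad \ell=\ln\frac{\rho}{1-\rho},
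\end{equation}
so that $\sigma_x=-s\rho_x$ and $\rho_x=\sigma\ell_x$. The relative entropy of two profiles is
\begin{equation}
\mathcal I(\rho^*|\rho)=\int_0^\infty\left[\rho^*\ln\frac{\rho^*}{\rho}+(1-\rho^*)\ln\frac{1-\rho^*}{1-\rho}\right]\dd x .
\end{equation}
According to MFT~\cite{MFT,BD06,SS23}, $\psi(\lambda)$ is the maximum of
\begin{equation}
\mathcal J=\lambda Q-\mathcal I(\rho(\cdot,0)|\rb)-\mathcal S_E[\rho,j],\qquad
\mathcal S_E=\iint\frac{(j+\rho_x-E\sigma)^2}{4\sigma},\qquad Q=\int_0^1j(0,t)\,\dd t,
\end{equation}
over trajectories with $\rho_t+j_x=0$ and $\rho(0,t)=\rl$. In terms of a conjugate field $p$ and of $f=p_x$, the stationarity conditions are
\begin{gather}
j=-\rho_x+\sigma(E+2f),\qquad p_t=-p_{xx}+sf(f+E),\label{S:mft}\\
p(0,t)=0,\qquad p(x,1)=\lambda,\qquad p(x,0)=\lambda+\ell(\rho(x,0))-\ell(\rb).\label{S:mftbc}
\end{gather}
At the optimum, $\psi'(\lambda)=Q$ and $\Phi(x)=\rho(x,1)$.

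We make the regularity assumptions usual in MFT calculations. The optimal trajectory exists and is smooth away from the corners $(x,t)=(0,0)$ and $(0,1)$. The fields $\rho-\rb$ and $p-\lambda$, and their derivatives, decay faster than any exponential as $x\to\infty$, as diffusive tails do. Where the optimum is unique, it depends continuously on the parameters.

\subsection{Time reversal and corner layers}

Define $\tilde p=p-\ell+\ell(\rl)$ and $g=\tilde p_x=f-\ell_x$. Then $j=\sigma(E+f+g)$, and $\ell_t=-j_x/\sigma=-(f+g)_x+s(f-g)(E+f+g)$. Hence
\begin{equation}\label{S:ptilde}
\tilde p_t=\tilde p_{xx}+sg(g+E),\qquad \tilde p(0,t)=0,\qquad\tilde p(x,0)=\lambda-\lambda_0 .
\end{equation}
Equation~\eqref{S:mft} can be read as a linear equation for $p$ with drift $-s(f+E)$. Thus $p/\lambda$ is the probability that a diffusion started at $(x,t)$ avoids the origin up to time $1$, and it increases with $x$. The same reasoning applies to \eqref{S:ptilde}. Therefore
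\begin{equation}\label{S:signs}
f\text{ has the sign of }\lambda,\qquad g\text{ has the sign of }\lambda-\lambda_0 .
\end{equation}

The field $p$ evolves backwards in time, so it is regular at the corner $(0,0)$, where $f$ stays bounded. Likewise $\tilde p$ is regular, and $g$ bounded, at the corner $(0,1)$. The conditions $p(0,0)=0$ and $\tilde p(0,1)=0$ fix $\rho_0\equiv\rho(0^+,0)$ and $\rho_1\equiv\Phi(0^+)$:
\begin{equation}\label{S:corner}
\ell(\rho_0)=\ell(\rb)-\lambda,\qquad \ell(\rho_1)=\ell(\rl)+\lambda .
\end{equation}
The second relation is the first of Eqs.~\eqref{eq:bc}. As $t\to0$ or $t\to1$, the density passes from $\rl$ to $\rho_0$ or $\rho_1$ across a layer of vanishing width. We write $\sigma_i=\rho_i(1-\rho_i)$.

The reversed trajectory in the opposite field has cost $\mathcal S_{-E}[\rho,-j]$. Expanding the squares gives $\mathcal S_E[\rho,j]-\mathcal S_{-E}[\rho,-j]=\iint(j\ell_x-E\rho_x)$. After an integration by parts,
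\begin{equation}\label{S:rev}
\mathcal I(\rho(\cdot,0)|\rb)+\mathcal S_E[\rho,j]=\mathcal I(\rho(\cdot,1)|\rb)+\mathcal S_{-E}[\rho,-j]+\lambda_0Q-E(\rb-\rl).
\end{equation}

\subsection{Uniqueness of the optimum}

Let $(\rho,p)$ solve \eqref{S:mft}--\eqref{S:mftbc}, and let $(\rho^*,j^*)$ be any admissible trajectory. Define $f^*$ by $j^*=-\rho^*_x+\sigma^*(E+2f^*)$. Set $\delta=\rho^*-\rho$ and $\mathcal I_t=\mathcal I(\rho^*(\cdot,t)|\rho(\cdot,t))$. We have
\begin{equation}
\sigma^*f^{*2}=\sigma^*(f^*-f)^2+f(j^*+\rho^*_x)-\sigma^*f(f+E),\qquad \sigma^*=\sigma-s\delta-\delta^2 .
\end{equation}
In the difference $\Delta=\mathcal J-\mathcal J^*$, the terms linear in $\delta$ and $j^*-j$ cancel by stationarity. There remains the exact identity
\begin{equation}\label{S:Delta}
\Delta=\mathcal I_0+\iint\left[\sigma^*(f^*-f)^2+f(f+E)\,\delta^2\right].
\end{equation}
The sign of $f(f+E)$ alone gives a stability criterion of the kind used in Refs.~\cite{SA,LL}. To go further, we follow $\mathcal I_t$ in time.

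Let $w=\ell^*-\ell$, which vanishes at $x=0$. Then $\dot{\mathcal I}_t=\int[w_xj^*-j(\delta/\sigma)_x]\,\dd x$. We insert
\begin{equation}
j=\sigma(E+f+g),\qquad j^*=\sigma^*[E+f+g+2(f^*-f)-w_x],\qquad \sigma(\delta/\sigma)_x=\sigma^*w_x-\delta^2(f-g).
\end{equation}
This gives
\begin{equation}
\dot{\mathcal I}_t=\int_0^\infty\Big\{\sigma^*\big[2(f^*-f)w_x-w_x^2\big]+\big[f(f+E)-g(g+E)\big]\delta^2\Big\}\dd x .
\end{equation}
The first bracket is at most $(f^*-f)^2$. Integrating up to any time $\tau\in[0,1]$ and comparing with \eqref{S:Delta}, we obtain
\begin{equation}\label{S:ineq}
\Delta\geq\mathcal I_\tau+\int_0^\tau\!\dd t\int_0^\infty\! g(g+E)\,\delta^2\,\dd x+\int_\tau^1\!\dd t\int_0^\infty\! f(f+E)\,\delta^2\,\dd x .
\end{equation}
We use this inequality in three ways.
\begin{itemize}
\item If $\lambda E>0$, take $\tau=0$. By \eqref{S:signs}, $f(f+E)>0$.
\item If $(\lambda-\lambda_0)E>0$, take $\tau=1$. By \eqref{S:signs}, $g(g+E)>0$.
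\item In general $f(f+E)$ and $g(g+E)$ are at least $-E^2/4$, while $\mathcal I_\tau\geq2\int\delta^2\dd x$ by Pinsker's inequality. Averaging over $\tau$ gives $\Delta\geq(2-E^2/4)\iint\delta^2$.
\end{itemize}
Thus $\Delta>0$ for $\rho^*\neq\rho$ in the first two cases, and also whenever $E^2<8$. At $\lambda=0$ we have $f=0$, and \eqref{S:Delta} gives the same conclusion. The value $\lambda=\lambda_0$ follows from it by \eqref{S:rev}. So in the whole range \eqref{eq:range}, the MFT equations have only one solution, which is the global optimum.

\section{Derivation of the closed equation}

\subsection{Mapping to the AKNS system}

Let $n=\sigma(g+E)=\sigma(f+E)-\rho_x$, so that $j=n+\sigma f$. Let $F=f+E/2$. The MFT equations imply
\begin{align}
f_t&=-f_{xx}+2sFf_x+2\rho_xf(f+E),\label{S:f}\\
n_t&=n_{xx}+2sFn_x+2(sf_x+f\rho_x)\,n,\label{S:n}\\
(sF)_t&=Y_x,\qquad Y=E\rho_x-sf_x+s^2F^2-2fn .\label{S:Y}
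\end{align}
The first equation is the derivative of \eqref{S:mft}. For the second, use $\rho_t=-n_x-(\sigma f)_x$ to write
\begin{equation}
n_t-n_{xx}-s(f+E)n_x=s(f+E)(\sigma f)_x+\sigma[sf(f+E)]_x+2\sigma_xf_x+\sigma_{xx}f .
\end{equation}
With $\sigma_x=-s\rho_x$, the right-hand side equals $sfn_x+2(sf_x+f\rho_x)n$. For the third, use $4\sigma=1-s^2$: both sides equal $\partial_x[Fs_x-sF_x+\frac12(3s^2-1)F^2-\frac18E^2s^2]$.

We now define
\begin{equation}\label{S:map}
\varphi=\nb x+\nb^2t-\int_x^\infty(sF-\nb)\,\dd y,\qquad u=n\,e^{\varphi},\qquad v=f\,e^{-\varphi}.
\end{equation}
Since $Y\to\nb^2$ at infinity, $\varphi_x=sF$ and $\varphi_t=Y$. Also $\varphi_{xx}=(2f+E)\rho_x+sf_x$. Equations~\eqref{S:f} and \eqref{S:n} then become the AKNS system
\begin{equation}\label{S:akns}
u_t=u_{xx}-2u^2v,\qquad v_t=-v_{xx}+2uv^2 .
\end{equation}
At $E=0$ this is the transformation of Ref.~\cite{MMS}, up to signs and normalization.

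At $x=0$, both $p_t$ and $\tilde p_t$ vanish, so $f_x=sf(f+E)$ and $g_x=-sg(g+E)$. Therefore $v_x=[s(f+E)-sF]v$ and $u_x=[-s(f-g)-sg+sF]u$. Both brackets equal $sE/2$, and we obtain
\begin{equation}\label{S:robin}
u_x=\nl u,\qquad v_x=\nl v\qquad\text{at }x=0 .
\end{equation}
As $x\to\infty$, $v$ and $u-u_\infty$ decay faster than any exponential, where $u_\infty=E\sgb\,e^{\nb x+\nb^2t}$.

\subsection{Conserved quantities}

The system \eqref{S:akns} is the compatibility condition of $\chi_x=U\chi$ and $\chi_t=V\chi$, with
\begin{equation}
U=\begin{pmatrix}-k/2&u\\ v&k/2\end{pmatrix},\qquad
V=\begin{pmatrix}k^2/2-uv&u_x-ku\\ -v_x-kv&-k^2/2+uv\end{pmatrix}.
\end{equation}
For $(u,v)=(u_\infty,0)$, two exact solutions of both equations are
\begin{equation}
\begin{pmatrix}1\\0\end{pmatrix}e^{-kx/2+k^2t/2}\qquad\text{and}\qquad
\begin{pmatrix}u_\infty\\k+\nb\end{pmatrix}e^{kx/2-k^2t/2}.
\end{equation}
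Let $\chi^1$ and $\chi^2$ be the solutions of $\chi_x=U\chi$ that approach these faster than any exponential as $x\to\infty$. They are entire in $k$, and their Wronskian is $k+\nb$. They also solve the time equation. Indeed $\chi_t-V\chi$ solves the space equation and decays faster than any exponential, so it vanishes.

By \eqref{S:robin}, at $x=0$ we have $DV(k)=V(-k)D$, with $D=\mathrm{diag}(\nl+k,\nl-k)$. Thus $D\chi^a(k)$ and $\chi^b(-k)$ obey the same traceless linear system in time. The four determinants
\begin{equation}
M_{ab}(k)=(\nl+k)\,\chi^a_1(k)\chi^b_2(-k)-(\nl-k)\,\chi^a_2(k)\chi^b_1(-k)\Big|_{x=0}
\end{equation}
are therefore independent of $t$. They satisfy $M_{21}(k)=-M_{12}(-k)$. The determinant of the matrix $M$ is the product of $\det D$ and the two Wronskians, so
\begin{equation}\label{S:det}
M_{11}(k)M_{22}(k)+M_{12}(k)M_{12}(-k)=(k^2-\nl^2)(k^2-\nb^2).
\end{equation}
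We evaluate $M_{11}$ and $M_{12}$ at $t\to1$, and $M_{22}$ at $t\to0$. We write $\varphi_0=\varphi(0^+,0)$ and $\varphi_1=\varphi(0^+,1)$.

\subsection{Final time}

For $x>0$ we have $v=0$ and $u=[E\Phi(1-\Phi)-\Phi']e^{\varphi}$. In the corner layer $u$ is bounded and $f=\ell_x+O(1)$. Hence $\varphi_x=-(\ln\sigma)_x+O(1)$, and $\sigma e^\varphi$ is constant across the layer. The integral of $v$ over the layer therefore tends to
\begin{equation}
v_1=\frac{\rho_1-\rl}{\sigma_1}\,e^{-\varphi_1}=C\,e^{-\varphi_1},
\end{equation}
where we used \eqref{S:corner}. Crossing the layer leaves $\chi_1$ unchanged, and $\chi_2(0)=\chi_2(0^+)-v_1\chi_1$.

Outside the layer the space equation is triangular. With $\hat u=\int_0^\infty e^{-kx}u(x,1)\,\dd x$ and $\mathrm{Re}\,k>\nb$, we find at $x=0$
\begin{equation}
\chi^1(k)=\begin{pmatrix}1\\-v_1\end{pmatrix}e^{k^2/2},\qquad
\chi^2(-k)=(k-\nb)\begin{pmatrix}\hat u\\-1-v_1\hat u\end{pmatrix}e^{-k^2/2}.
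\end{equation}
Since $2v_1u(x,1)$ is the function $\Omega$ of Eq.~\eqref{eq:Omega}, this gives
\begin{equation}\label{S:M1}
M_{11}=-2kv_1e^{k^2},\qquad M_{12}=-(k-\nb)(k+\nl+2kv_1\hat u)=-A(k).
\end{equation}

\subsection{Initial time}

For $x>0$ we have $g=0$, so $f=\ell_x$ and $u=E\sigma e^\varphi$. With $\nu(x)=E[\rho(x,0)-\frac12]$, it follows that $u_x=\nu u$ and $\nu_x=uv$. These two relations show that
\begin{equation}
\chi^2=\begin{pmatrix}u\\k+\nu(x)\end{pmatrix}e^{kx/2}
\end{equation}
solves the space equation exactly, and it has the required behavior at infinity.

In the corner layer $v$ is bounded, $\varphi$ is continuous and $n=-\rho_x+O(1)$. The integral of $u$ over the layer tends to $u_0=(\rl-\rho_0)e^{\varphi_0}$. With $\nu_0=\nu(0^+)$, we thus have at $x=0$
\begin{equation}
\chi^2_1=E\sigma_0e^{\varphi_0}-u_0(k+\nu_0),\qquad\chi^2_2=k+\nu_0 .
\end{equation}
Using $\nl-\nu_0=E(\rl-\rho_0)$ and $\nu_0^2+E^2\sigma_0=E^2/4$, we obtain
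\begin{equation}\label{S:M2}
M_{22}=2kE\sigma_0e^{\varphi_0}(\nu_0-\nl)+2ku_0(k^2-\nu_0^2)=2ku_0K .
\end{equation}

\subsection{The closed equation}

Inserting \eqref{S:M1} and \eqref{S:M2} in \eqref{S:det} gives Eq.~\eqref{eq:closed}, with $\gamma=4u_0v_1e^{E^2/4}$. It remains to evaluate this constant. From \eqref{S:map},
\begin{equation}
\varphi_1=\nb^2-E\int_0^\infty(\Phi-\rb)\,\dd x,\qquad
\varphi_0=\ln\frac{\sgb}{\sigma_0}-E\int_0^\infty[\rho(x,0)-\rb]\,\dd x .
\end{equation}
The current at infinity is $E\sgb$, so $\int_0^\infty[\Phi-\rho(x,0)]\,\dd x=Q-E\sgb$. Hence $\varphi_0-\varphi_1=EQ-E^2/4+\ln(\sgb/\sigma_0)$. By \eqref{S:corner},
\begin{equation}
(\rl-\rho_0)\frac{\sgb}{\sigma_0}=e^\lambda(1-\rb+\rb e^{-\lambda})\big[\rl(1-\rb)-\rb(1-\rl)e^{-\lambda}\big].
\end{equation}
Moreover $\omega$ and $1+\omega$ factorize as
\begin{equation}\label{S:omega}
\omega=(e^\lambda-1)\big[\rl(1-\rb)-\rb(1-\rl)e^{-\lambda}\big],\qquad
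1+\omega=[1+\rl(e^\lambda-1)](1-\rb+\rb e^{-\lambda}).
\end{equation}
Therefore $\gamma=4\omega(1+\omega)e^{EQ}$, as stated. In particular $\gamma<0$ exactly when $\lambda$ lies between $0$ and $\lambda_0$.

Finally, $\Omega\,e^{-Ex/2}=-2C\,\partial_x\{\Phi\exp[E\int_0^x(\Phi-1)\dd y]\}$. Its integral is $2C\rho_1=2\rl(e^\lambda-1)$, which gives the value of $A(E/2)$ in \eqref{eq:bc}. We will also use
\begin{equation}\label{S:values}
A(0)=-\nl\nb,\qquad A(-E/2)=E^2\rb(1-\rl)e^{-\lambda}.
\end{equation}
The first follows from \eqref{eq:A}, and the second from \eqref{eq:closed} at $k=E/2$.

\section{Solution of the equation and cumulants}

\subsection{Factorization}

The function $\Omega'-\nb\Omega$ decays faster than any exponential. An integration by parts in \eqref{eq:A} then gives $A(k)=k^2[1+O(1/k)]$ for $\mathrm{Re}\,k\geq0$. So $A$ has finitely many zeros $k_j$ in the right half-plane. They are real or come in conjugate pairs, and they solve \eqref{eq:G}. On the imaginary axis,
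\begin{equation}\label{S:mod}
|A(\I\xi)|^2=(\xi^2+\nl^2)(\xi^2+\nb^2)[1+\gamma R(\xi)],
\end{equation}
which forces $\gamma\geq\gamma_c$.

Divide $A$ by $(k+|\nl|)(k+|\nb|)\prod_j(k-k_j)/(k+k_j)$. The quotient has no zero for $\mathrm{Re}\,k>0$, tends to $1$ at infinity, and has squared modulus $1+\gamma R$ on the imaginary axis. The Poisson formula for its logarithm is Eq.~\eqref{eq:sol}. We set $k=E/2$ and use \eqref{eq:bc}, together with
\begin{equation}
(E/2+|\nl|)(E/2+|\nb|)=E^2\rl(1-\rb)\,e^{-\sum_jb(k_j^0)} .
\end{equation}
This is Eq.~\eqref{eq:lambda}. Equation~\eqref{eq:psiprime} is the expression of $\gamma$ with $Q=\psi'$.

\subsection{The zeros}

In the range \eqref{eq:range} the solution is continuous in $\lambda$. By \eqref{S:mod}, the number of zeros in the right half-plane can change only when $\gamma=\gamma_c$. At $\lambda=0$ and $\lambda=\lambda_0$ we have $\gamma=0$, so $A$ is a quadratic polynomial. By \eqref{eq:bc} and \eqref{S:values}, it equals $(k+\nl)(k-\nb)$ and $(k-\nl)(k+\nb)$, respectively.

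Let $y_1\leq y_2$ be the numbers $\nl^2$ and $\nb^2$, and write
\begin{equation}
G(k)=-h(k^2)e^{-K},\qquad h(y)=\frac{(y-y_1)(y-y_2)}{y(y-E^2/4)},\qquad R(\xi)=-\frac{1}{G(\I\xi)} .
\end{equation}

\emph{Case (i): $\nl\nb>0$.} There is one zero at $\lambda=0$. As long as there is only one, it lies in $(0,E/2)$, because $A(0)<0<A(E/2)$. If $\gamma=G(k_1)$ is negative, then $y_1<k_1^2<y_2$. For $0<c<h(k_1^2)$, the equation $h(y)=c$ has two roots in $(y_1,y_2)$. Being quadratic, it has no other. Since $h>0$ on the negative axis, it follows that $h(-\xi^2)\geq h(k_1^2)$. Hence $|\gamma|R(\xi)\leq e^{-k_1^2}<1$. The value $\gamma_c$ is never reached, and the number of zeros remains one.

\emph{Case (ii): $\nl\nb<0$.} There is no zero at $\lambda_+=\max(0,\lambda_0)$, and there are two at $\lambda_-=\min(0,\lambda_0)$. Without zeros, \eqref{eq:lambda} reads $\lambda=\lambda_++\int\ln(1+\gamma R)\,\dd\mu$, which increases with $\gamma$. So the solution has no zero for $\lambda\geq\lambda_c$, and must have some for $\lambda<\lambda_c$. Their number is even, since $A(0)>0$ and $A(+\infty)>0$.

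For $\lambda_-<\lambda<\lambda_c$ we have $\gamma<0$, and $y=k_j^2$ solves $h(y)=|\gamma|e^{y-E^2/4}$. When $\mathrm{Im}\,y>0$,
\begin{equation}
\arg h=[\arg(y-y_1)-\arg y]-[\arg(y-E^2/4)-\arg(y-y_2)],
\end{equation}
and each bracket lies in $[0,\pi)$. Thus $h$ is never negative there, and no root can cross the lines $\mathrm{Im}\,y=\pm\pi$. The number of roots in the strip $|\mathrm{Im}\,y|<\pi$ is therefore the same for all $\gamma<0$. It is three, as seen for small $|\gamma|$, where they lie near $y_1$, $y_2$ and $E^2/4-\ln|\gamma|$. The zeros enter the right half-plane at real negative $y$, so they stay in this strip. Their number is even, nonzero and at most three, hence it is two.

For $\lambda<\lambda_-$ we have $\gamma>0$, so the number remains two. The right-hand side of \eqref{eq:closed} is then negative for $y_1\leq k^2\leq y_2$, and by continuity $A<0$ there. One zero thus lies in $(0,\sqrt{y_1})$ and the other in $(\sqrt{y_2},E/2)$.

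\subsection{The cumulant generating function}

We multiply the differential of \eqref{eq:lambda} by $\ln|\gamma|$, and use $\partial_\gamma\Li_2(-\gamma R)=-\gamma^{-1}\ln(1+\gamma R)$. Equation~\eqref{eq:psiprime} then integrates to
\begin{equation}\label{S:psi}
E\psi=\int\dd\mu\,\big[\ln|\gamma|\ln(1+\gamma R)+\Li_2(-\gamma R)\big]
+\sum_j\int\ln|G(k_j)|\,\dd b(k_j)-\int_0^\lambda\ln|4\omega(1+\omega)|\,\dd\lambda' .
\end{equation}
The integrals over $k_j$ follow the paths of the zeros in the right half-plane, starting from $\lambda=0$. In case (i) the middle term is $E\int_{k_1^0}^{k_1}\ln|G(k)|\,\dd k/K$. For $\rl>\frac12>\rb$ and $\lambda\geq\lambda_c$ it is absent, and we obtain \eqref{eq:psi}. Inverting $\lambda=\gamma I_1-\gamma^2I_2/2+O(\gamma^3)$ gives \eqref{eq:cumul}.

\subsection{Consistency checks}

\emph{Zero field.} Take $\rl>\frac12>\rb$ and $\gamma>-1$. Let $\Lambda(\gamma)$ be the integral in \eqref{eq:lambda} with the factor $e^{-\xi^2-E^2/4}$ removed from $R$. It does not depend on $E$. The corresponding function \eqref{eq:sol} is a quadratic polynomial, with leading term $\sqrt{1+\gamma}\,k^2$ and constant term $-\nl\nb$. Adding its values at $k=\pm E/2$ gives $\sqrt{1+\gamma}=1+2\omega(\Lambda)$. So $\Lambda$ is the inverse function of $\lambda\mapsto4\omega(1+\omega)$. Restoring the exponential factor,
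\begin{equation}
\lambda=\Lambda(\gamma)+\frac{E}{4\pi}\int\frac{\dd\xi}{\xi^2}\ln\frac{1+\gamma e^{-\xi^2}}{1+\gamma}+o(E)
=\Lambda(\gamma)-E\gamma\,\psi_0'(\gamma)+o(E),\qquad\psi_0=-\frac{\Li_{3/2}(-\gamma)}{2\sqrt\pi}.
\end{equation}
Equation~\eqref{eq:psiprime} then tends to $\psi'=\frac{\dd}{\dd\lambda}\psi_0[4\omega(1+\omega)]$, which is the result of Ref.~\cite{GMMSB}.

\emph{Mean current.} At $\lambda=0$, the Cole--Hopf variable $Z=\exp[E\int_0^x(\rho-\frac12)\dd y-E\int_0^tj(0,t')\dd t']$ solves $Z_t=Z_{xx}-E^2Z/4$. It satisfies $Z_x=\nl Z$ at $x=0$ and $Z(x,0)=e^{\nb x}$. For $\nl>0>\nb$ this gives
\begin{equation}
e^{-EQ}=Z(0,1)=\int_{\I\mathbb R}\frac{\dd k}{2\pi\I}\,\frac{2k\,e^K}{(k+\nl)(k-\nb)}=4(\rl-\rb)I_1,
\end{equation}
in agreement with \eqref{eq:cumul}.

\emph{Half-filled reservoir.} Reflection combined with particle-hole exchange relates $\rl=\frac12$ to a step $(1-\rb,\rb)$ on the infinite line, with counting parameter $P=2\lambda$. This relation was used at $E=0$ in Ref.~\cite{Sharma}. For $\rb<\frac12$, the main branch found in Ref.~\cite{KLD25} reads, in our notation and with a parameter $\zeta$,
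\begin{equation}
P=\int_{\frac12+\I\mathbb R}\frac{\dd y}{2\pi\I\,y(1-y)}\ln\left[1+\frac{\zeta(1-\rb)^2y(1-y)e^{-E^2y(1-y)}}{(1-\rb-y)(y-\rb)}\right],\qquad
e^{EQ}=\frac{\zeta}{(1-e^{-P})\big[e^P-\rb^2/(1-\rb)^2\big]} .
\end{equation}
With $y=\frac12+\I\xi/E$ and $\gamma=\zeta(1-\rb)^2$, these are exactly Eqs.~\eqref{eq:lambda} and \eqref{eq:psiprime} at $\nl=0$.

\emph{Strong field.} For $\rl,\rb<\frac12$, put $k_1=E(\frac12-y)$ with $0<y<\frac12$, and let $E\to\infty$. Then $\gamma R$ is exponentially small, so $\lambda\simeq\ell(y)-\ell(\rl)$ and $\psi'\simeq Ey(1-y)$. Hence
\begin{equation}
\psi\simeq E(y-\rl)=\frac{E\,\rl(1-\rl)(e^\lambda-1)}{1+\rl(e^\lambda-1)},
\end{equation}
which is the low-density CGF of the open asymmetric process~\cite{BD06,dGE}.

\section{Applications}

\subsection{The survival probability of a fixed target}

Let $\rl=0$ and $E>0$. All $\lambda\geq0$ lie in the range \eqref{eq:range}. As in Refs.~\cite{GMMSB,McC26}, the survival exponent is the limit of $-\psi$ as $\lambda\to\infty$.

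Now $A(E/2)=0$, so we write $A=(k-E/2)B$. We set $z=-\gamma/(4\sgb)$, which is positive for $\lambda>0$. Equations~\eqref{eq:closed} and \eqref{S:values} give
\begin{equation}
B(k)B(-k)=\nb^2-k^2+4\sgb z\,k^2e^K,\qquad B(0)=-\nb,\qquad B(-E/2)=-E\rb e^{-\lambda}.
\end{equation}
Hence $B(E/2)=E(1-\rb)e^\lambda(1-z)$. On the imaginary axis, $|B|^2=(\xi^2+\nb^2)(1-4\sgb zR_0)$, where $R_0=\xi^2e^{-\xi^2-E^2/4}/(\xi^2+\nb^2)$. At $\lambda=0$, $B=k-\nb$.

For $\rb<\frac12$, $B$ starts with no zero in the right half-plane. While this holds, $B(E/2)>0$, so $z<1$ and $4\sgb zR_0<1$. No zero can therefore enter. For $\rb>\frac12$, $B$ starts with one zero $k_1$, which is real and satisfies $z=z(k_1)$. Then $4\sgb zR_0<e^{-k_1^2}<1$, and again no zero enters or leaves. The Poisson formula at $k=E/2$ gives
\begin{equation}\label{S:lamsurv}
\lambda=\int\dd\mu\,\ln(1-4\sgb zR_0)-\ln|1-z|+\mathbf 1_{\rb>1/2}\,[b(k_1)-b(\nb)].
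\end{equation}
Thus $\lambda\to\infty$ requires $z\to1$. For $\rb>\frac12$, $\ln z(k)$ is a concave function of $k^2$ and tends to $-\infty$ at both ends of $k>\nb$. So $z=1$ has two roots, $E/2$ and $k_\star$. If they are distinct, the divergences in \eqref{S:lamsurv} cancel at $k_1=E/2$. Hence $k_1\to k_\star$.

By \eqref{eq:psiprime} and \eqref{S:omega},
\begin{equation}
E\psi'=\ln z-\ln(1-e^{-\lambda})-\ln\Big(1+\frac{\rb\,e^{-\lambda}}{1-\rb}\Big).
\end{equation}
The last two terms integrate over $\lambda>0$ to $\pi^2/6+\Li_2[-\rb/(1-\rb)]$. In $\int\ln z\,\dd\lambda$, the three terms of \eqref{S:lamsurv} contribute, respectively,
\begin{equation}
\int\dd\mu\,\Li_2(4\sgb R_0),\qquad\int_0^1\frac{\ln z}{1-z}\,\dd z=-\frac{\pi^2}{6},\qquad
\mathbf 1_{\rb>1/2}\,E\int_{\nb}^{k_\star}\frac{\ln z(k)}{K}\,\dd k .
\end{equation}
The sum of these contributions is $-E\Theta$, which is Eq.~\eqref{eq:surv}. Equation~\eqref{eq:survrev} follows from \eqref{S:rev}, applied to trajectories with $j(0,t)=0$, for which the term $\lambda_0Q$ is absent.

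To take $E\to0$, let $a=\rb/(1-\rb)$. The integral over $\mu$ in \eqref{eq:surv} behaves as $-\Li_2[-\min(a,1/a)]-E\,\Li_{3/2}(4\sgb)/(2\sqrt\pi)$. For $\rb>\frac12$, the last integral behaves as $[\Li_2(-1/a)-\Li_2(-a)]/E-2\sqrt{-\ln4\sgb}$. The terms of order $1/E$ in $\Theta$ cancel, leaving \eqref{eq:surv0}.

\subsection{The localized source}

For $\rl=1$ and $\rb=0$ we have $\lambda_0=-\infty$, so \eqref{eq:range} covers all $\lambda$. This is case (ii), with no $k_j^0$. The right-hand side of \eqref{eq:closed} equals $K(K+\gamma k^2e^K)$. Of its three roots in the strip $|\mathrm{Im}\,k^2|<\pi$, the root $K=0$ is not a zero of $A$ in the right half-plane, because $A(E/2)=E^2e^\lambda$. For $\lambda<\lambda_c$ the zeros are therefore the other two, as stated in the main text.

\end{document}
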